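\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\OO{\mathcal O}
\newcommand\p{\mathfrak p}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\RD}{RD}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Algebraic equations and no division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in the algebraic form of Hilbert's thirteenth problem division is worth exactly one variable: for $n\ge5$, solving the general equation of degree $n$ by polynomials and entire algebraic functions takes functions of exactly $\RD(n)+1$ variables, where $\RD(n)$ is the resolvent degree. In particular, two variables suffice for the quintic, and $n-1-\lfloor\sqrt{n-2}\rfloor$ variables suffice in degree $n$.
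\end{abstract}

\maketitle

\section{Introduction}
The classical theorem of E.~S.~Bring says that a root of the general equation
\begin{equation}\label{eq:general}
Y^n+a_1Y^{n-1}+\dots+a_n=0
\end{equation}
of degree $n=5$ can be expressed through arithmetic operations and algebraic functions of one variable. For arbitrary $n$, the least number of variables that the algebraic functions in such an expression must have is called the resolvent degree $\RD(n)$; see~\cite{Brauer, ArnoldShimura, FarbWolfson}. D.~Hilbert~\cite{Hilbert} expected that $\RD(6)=2$, $\RD(7)=3$, and $\RD(8)=4$; the second equality is the algebraic form of his thirteenth problem. It is still unknown whether $\RD(n)>1$ for some $n$. In the other direction, Z.~Reichstein and F.~Scavia~\cite{ReichsteinScavia} have recently proved that
\begin{equation}\label{eq:RS}
\RD(n)\le n-2-\lfloor\sqrt{n-2}\rfloor\qquad\text{for }n\ge5.
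\end{equation}

The formulas behind these results contain division, and they lose their meaning for special values of the coefficients. The root itself has no poles. It is an \emph{entire} algebraic function, that is, it satisfies a monic equation with polynomial coefficients. Hilbert stated his problem for continuous functions, and entire functions are the algebraic functions that are continuous everywhere. So one would like to know how many variables are needed if only polynomials and entire algebraic functions may be used.

In 1970 A.~G.~Khovanskii~\cite{Khovanskii} proved that one variable is then not enough, already for the quintic. A similar result was later found by S.~S.~Abhyankar~\cite{Abhyankar13}. V.~I.~Arnold~\cite{Arnold}, for $n$ a power of two, and V.~Ya.~Lin~\cite{Lin}, for all $n\ge3$, showed that the obvious number $n-1$ cannot be lowered, provided that the superposition has no branches other than the roots of~\eqref{eq:general}. This proviso rules out even Cardano's formula. If extra branches are allowed, as they are in the definition of $\RD(n)$, these results leave the answer for $n\ge5$ anywhere between $2$ and $n-1$, and we know of no earlier work that narrows this range. The history of the subject can be found in~\cite{Dixmier, Wolfson}.

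Our main theorem gives the answer in terms of the resolvent degree.

\begin{theorem}\label{thm:main}
Let $n\ge5$. The least $d$ such that a root of~\eqref{eq:general} is a branch of a superposition of polynomials and entire algebraic functions of $d$ variables is $\RD(n)+1$. A superposition with this number of variables can be chosen to have integer coefficients.
\end{theorem}

Thus the answer for the quintic is $2$, and by~\eqref{eq:RS} it is at most $n-1-\lfloor\sqrt{n-2}\rfloor$ in general. So for every $n\ge5$ the bound of Arnold and Lin fails once extra branches are allowed. We prove no new bound on $\RD(n)$ itself, and Hilbert's conjectures remain open. The theorem does show that the version of his problem without division, for~\eqref{eq:general}, is equivalent to the version with division.

Since~\eqref{eq:general} is not solvable by radicals for $n\ge5$, Theorem~\ref{thm:main} is a consequence of the next two theorems. The terms used in them are defined in Section~\ref{sect:def}.

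\begin{theorem}\label{thm:upper}
Let $P\in\C[a_1,\dots,a_m][Y]$ be monic and irreducible, and let $y$ be its root. Then $y$ has a division-free formula in $\RD(y)+1$ variables. If $P$ has integer coefficients, then the formula can be chosen over $\Z$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $P\in\C[a_1,\dots,a_m][Y]$ be monic and homogeneous with respect to some positive integer weights of $a_1,\dots,a_m,Y$. Suppose that a root $y$ of $P$ has a division-free formula, or just a local formula, in $d$ variables. If $d\ge2$, then $\RD(y)\le d-1$. If $d=1$, then $y$ is solvable by radicals.
\end{theorem}

Local formulas may contain arbitrary power series in any number of variables. So transcendental entire functions do not change the answer in Theorem~\ref{thm:main}; see Section~\ref{sect:further}.

The proofs, given in Section~\ref{sect:main}, go as follows. One extra variable can serve as a common denominator, so $y$ is a quotient of two division-free expressions. The difficulty is to remove this last division. We consider the ring of all division-free expressions, show that $P$ splits over each of its residue fields, and then glue the roots together using only radicals and quadratic equations. For the lower bound we blow up the origin. An entire function of $d$ variables induces on the exceptional divisor a function of at most $d-1$ variables.

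\begin{remark}
The same shift by one is known for a single substitution: the covariant dimension of a non-trivial finite group with trivial center exceeds its essential dimension by one~\cite{KLS}. Theorem~\ref{thm:main} can be viewed as an analogue of this fact for superpositions of arbitrary length. The case $d=1$ of Theorem~\ref{thm:lower} is essentially due to Khovanskii and Abhyankar.
\end{remark}

\section{Definition of division-free formulas}\label{sect:def}
Let $a=(a_1,\dots,a_m)$ be independent variables. Put $\OO=\C[[a]]$ and fix an algebraic closure $\Omega$ of $\Frac\OO$. An \emph{algebraic function} is an element of $\Omega$ algebraic over $\C(a)$. It is \emph{entire} if it is integral over $\C[a]$. Working inside $\Omega$ amounts to following one branch of each multivalued function. Throughout, $\Lambda$ stands for $\Z$ or $\C$, and $d\ge1$.

\begin{definition}\label{def:formula}
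A \emph{division-free formula in $d$ variables over $\Lambda$} for $y\in\Omega$ is a finite sequence $u_1,\dots,u_N=y$ in $\Omega$ in which every term $u_j$ is of one of the following two types:
\begin{enumerate}
\item\label{step:ring} $u_j$ belongs to the ring $\Lambda[a,u_1,\dots,u_{j-1}]$.
\item\label{step:root} $u_j$ is a root of a monic polynomial with coefficients in $\Lambda[f_1,\dots,f_d]$, where $f_1,\dots,f_d$ are some of the earlier terms.
\end{enumerate}
If $\Lambda$ is not mentioned, then $\Lambda=\C$. If $\Lambda=\C$ and the ring in~\eqref{step:ring} is replaced by its field of fractions, we speak of a \emph{formula with division}. The \emph{resolvent degree} $\RD(y)$ is the least $d\ge1$ for which $y$ has a formula with division in $d$ variables.
\end{definition}

An element algebraic over $\C(f_1,\dots,f_d)$ becomes integral over $\C[f_1,\dots,f_d]$ after multiplication by a non-zero element of this ring. Hence this is the usual resolvent degree, with the convention that it is at least $1$. Functions conjugate over $\C(a)$ have the same resolvent degree, and $\RD(n)$ is the resolvent degree of a root of~\eqref{eq:general}.

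It is easier to deal with all formulas at once. Call a $\Lambda$-subalgebra $B\subset\Omega$ \emph{$d$-closed} if for all $f_1,\dots,f_d\in B$ it contains every element of $\Omega$ integral over $\Lambda[f_1,\dots,f_d]$. Formulas can be concatenated, so the elements that have a division-free formula in $d$ variables over $\Lambda$ form a $d$-closed ring.

The corresponding notion for fields is taken from~\cite{Reichstein}. Let a field $L$ be a $\Lambda$-algebra, and let $k\subset L$ be the subfield generated by the image of $\Lambda$. Thus $k$ is $\C$, $\Q$, or $\F_p$. We say that $L$ is \emph{closed at level $d$} if it contains an algebraic closure of $k(t_1,\dots,t_d)$ for all $t_1,\dots,t_d\in L$. It then contains an algebraic closure of each of its subfields of transcendence degree at most $d$ over $k$. For example, the algebraic functions of resolvent degree at most $d$ form a field closed at level $d$.

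We call a field \emph{solvably closed} if it is perfect and has no non-trivial finite Galois extensions with solvable group. Over a field closed at level $d$ all polynomials $Y^r-t$ and $Y^r-Y-t$ with $r\ge2$ split. By Kummer and Artin--Schreier theory, such a field is solvably closed.

For the lower bound we use a much wider class of formulas. Let $\OO^+$ be the integral closure of $\OO$ in $\Omega$. A finitely generated $\OO$-subalgebra $A\subset\OO^+$ is a domain finite over a complete local ring. It is therefore a complete Noetherian local ring with residue field $\C$. In particular, every $f\in A$ has a value $f(0)\in\C$. For $f_1,\dots,f_d\in A$ we denote by $\C[[f_1,\dots,f_d]]$ the image of the homomorphism $\C[[T_1,\dots,T_d]]\to A$ that sends $T_i$ to $f_i-f_i(0)$. It does not depend on the choice of $A$.

\begin{definition}\label{def:local}
A \emph{local formula in $d$ variables} for $y$ is a sequence $u_1,\dots,u_N=y$ in $\OO^+$ in which every term $u_j$ either lies in the field $\Frac\OO[u_1,\dots,u_{j-1}]$, or is a root of a monic polynomial with coefficients in $\C[[f_1,\dots,f_d]]$, where $f_1,\dots,f_d$ are some of the earlier terms.
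\end{definition}

\begin{remark}
Every division-free formula is a local formula. The terms of the first type in Definition~\ref{def:local} include all power series in the earlier terms. They also include all quotients that happen to be integral, so the definition covers towers in which one passes to the integral closure after each step, as in~\cite{Abhyankar13}.
\end{remark}

\section{Known results}\label{sect:known}
This section collects what we need about valuations and about specialization of formulas. The two lemmas are variants of results of Reichstein~\cite{Reichstein}. We prove them in the exact form in which they will be used.

\subsection{Valuations}
The residue field of a valued field $K$ is denoted by $\wt K$. Subfields carry the restricted valuation. The following facts are standard; see~\cite[Ch.~VI and App.~2]{ZariskiSamuel}.

\begin{itemize}
\item[(V1)] If $N$ is a valued field and $N/K$ is a finite Galois extension, then $\wt N/\wt K$ is finite and normal. The decomposition group maps onto $\Aut(\wt N/\wt K)$. The kernel of this map, the inertia group, is solvable.
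\item[(V2)] For an extension $K/E$ of valued fields, $\trdeg(\wt K/\wt E)\le\trdeg(K/E)$.
\item[(V3)] (Abhyankar's inequality~\cite{AbhyankarVal}.) Let $Q$ be a Noetherian local domain with residue field $k$, and let a valuation ring of $E=\Frac Q$ dominate $Q$. Then the sum of $\trdeg(\wt E/k)$ and the rational rank of the value group is at most $\dim Q$.
\item[(V4)] A local subring of a field is dominated by a valuation ring of that field for which the extension of residue fields is algebraic. A regular local ring is dominated by a valuation ring of its field of fractions with the same residue field. (For the latter, compose the orders of vanishing along a regular system of parameters.)
\end{itemize}

\subsection{One step of a formula}
The next lemma tells what adjoining an algebraic function does to the residue field.

\begin{lemma}\label{lem:step}
Let $\Omega'$ be an algebraically closed valued field of characteristic zero, whose residue field is embedded in an algebraic closure of a solvably closed field $L$. Let $E\subset K\subset\Omega'$ be subfields such that $L$ contains $\wt K$ and the algebraic closure of $\wt E$. If $u\in\Omega'$ is algebraic over $E$, then $L$ contains the residue field of $K(u)$.
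\end{lemma}
\begin{proof}
Let $M$ be the Galois closure of $E(u)/E$, and put $N=KM$. By (V1), $\wt M$ is algebraic over $\wt E$, so $\wt K\wt M\subset L$. Let $D$ consist of the elements of the decomposition group of $N/K$ that act trivially on $\wt M$. Restriction to $M$ embeds $D$ in the inertia group of $M/E$, so $D$ is solvable. By (V1) again, $\wt N$ is a finite normal extension of $\wt K\wt M$ whose automorphism group is a quotient of $D$. As $L$ is perfect, $L\wt N/L$ is a finite Galois extension with solvable group. Hence $\wt N\subset L$.
\end{proof}

\subsection{Specialization}
A formula with division may be undefined at a given point. The specialized equation can nevertheless be solved with the same number of variables, by some other formula.

\begin{lemma}\label{lem:spec}
Let $P\in\Lambda[a][Y]$ be a monic polynomial all of whose roots have resolvent degree at most $d$. Let a field $L$ be a $\Lambda$-algebra closed at level $d$, and let $c\in L^m$. Then $P(c;Y)$ splits into linear factors over $L$.
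\end{lemma}
\begin{proof}
We first choose a valuation on $\C$ whose residue field is the algebraic closure $\bar k\subset L$ of $k$. For $\Lambda=\C$ take the trivial valuation. For $\Lambda=\Z$ apply (V4) to the localization of $\Z$ at the kernel of $\Z\to L$. The resulting residue field is algebraic over $k$ and algebraically closed, so it can be identified with $\bar k$.

The Gauss extension of this valuation to $\C(a)$ has residue field $\bar k(a)$. The localization of $\bar k[a]$ at the kernel of the substitution $a\mapsto c$ is a regular local ring with residue field $\bar k(c)\subset L$. Compose the Gauss valuation with the valuation that (V4) gives for this ring. We obtain a valuation on $\C(a)$ with residue field $\bar k(c)$. Its ring contains $\Lambda[a]$, and on $\Lambda[a]$ the residue map is the substitution $a\mapsto c$. Extend it to the algebraic closure $\Omega'$ of $\C(a)$ in $\Omega$, and embed the residue field of $\Omega'$ in an algebraic closure of $L$, over $\bar k(c)$.

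Concatenate formulas with division in $d$ variables for all the roots of $P$ into one sequence $u_1,\dots,u_N$, and put $K_j=\C(a,u_1,\dots,u_j)$. We show by induction that $\wt K_j\subset L$. This is true for $j=0$, and a term of type~\eqref{step:ring} does not change the field. A term $u_j$ of type~\eqref{step:root} is algebraic over $E=\C(f_1,\dots,f_d)\subset K_{j-1}$. Here $\wt E\subset L$, and $\trdeg(\wt E/\bar k)\le d$ by (V2). So $L$ contains the algebraic closure of $\wt E$, and Lemma~\ref{lem:step} gives $\wt K_j\subset L$.

The roots of $P$ are integral over $\Lambda[a]$, so they lie in the valuation ring of $K_N$. Applying the residue map to the factorization of $P$, we get a factorization of $P(c;Y)$ over $L$.
\end{proof}

\section{Main argument}\label{sect:main}

\subsection{Proof of Theorem~\ref{thm:upper}}
Put $d=\RD(y)$. Take $\Lambda=\Z$ if $P$ has integer coefficients, and $\Lambda=\C$ otherwise. Let $B$ be the ring of all elements of $\Omega$ that have a division-free formula in $d+1$ variables over $\Lambda$. We have to show that $y\in B$. For a prime ideal $\p\subset B$ we write $L_\p=\Frac(B/\p)$.

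\begin{lemma}\label{lem:residue}
If $B$ is $(d+1)$-closed, then every field $L_\p$ is closed at level $d$.
\end{lemma}

\begin{lemma}\label{lem:glue}
Let $B\subset\Omega$ be a subring that contains all roots of the polynomials $Y^r-b$ and $Y^2-sY-b$, where $r\ge1$ and $b,s\in B$. If a monic polynomial $P\in B[Y]$ splits over $L_\p$ for every prime ideal $\p\subset B$, then all its roots in $\Omega$ belong to $B$.
\end{lemma}

The theorem follows at once from these two statements. Indeed, all roots of $P$ are conjugate over $\C(a)$, so they have resolvent degree $d$. By Lemma~\ref{lem:residue} we may apply Lemma~\ref{lem:spec} to the field $L_\p$, taking for $c$ the image of $a$. Thus $P$ splits over every $L_\p$. Since $d+1\ge2$, the ring $B$ satisfies the assumption of Lemma~\ref{lem:glue}, and so $y\in B$.

\begin{proof}[Proof of Lemma~\ref{lem:residue}]
Let $t_1,\dots,t_d\in L_\p$, and let $\theta$ be an element of an algebraic closure of $L_\p$ that is algebraic over $k(t_1,\dots,t_d)$. We must show that $\theta\in L_\p$. After multiplying $\theta$ by a non-zero polynomial expression in the $t_i$, we may assume that $h(t_1,\dots,t_d;\theta)=0$, where $h\in\Lambda[T_1,\dots,T_d][Y]$ is monic in $Y$, say of degree $r$. For large $e$ the expression
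\begin{equation}\label{eq:homog}
H(X_0,\dots,X_d;Y)=X_0^{er}\,h\Bigl(\frac{X_1}{X_0},\dots,\frac{X_d}{X_0};\frac{Y}{X_0^{e}}\Bigr)
\end{equation}
is a polynomial over $\Lambda$, monic in $Y$.

Write $t_i=\bar f_i/\bar f_0$, where $f_0,\dots,f_d\in B$, $f_0\notin\p$, and the bar denotes reduction modulo $\p$. As $B$ is $(d+1)$-closed, $H(f_0,\dots,f_d;Y)$ is a product of monic linear factors in $B[Y]$. Hence its reduction splits over $L_\p$. But $\bar f_0^{\,e}\theta$ is a root of this reduction, so $\theta\in L_\p$.
\end{proof}

Lemma~\ref{lem:glue} is a close relative of the descriptions of the seminormalization in~\cite{Swan} and of the t-closure in~\cite{Picavet}, and we prove it by the conductor argument familiar from that subject.

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Let $y$ be a root of $P$. The ring $C=B[y]$ is a finitely generated $B$-module. The conductor
\[
I=\{h\in C: hC\subset B\}
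\]
is an ideal both of $B$ and of $C$.

\begin{claim*}
The ring $C/I$ is reduced.
\end{claim*}
Indeed, let $h\in C$ and $h^r\in I$. For every $c\in C$ we have $(hc)^r=h^rc^r\in B$, and therefore $hc\in B$. So $h\in I$, and the claim follows.

Suppose that $y\notin B$. Then $I\ne B$, and we can choose a prime ideal $\p\subset B$ minimal among those containing $I$. The ring $B/I$ is reduced, so its localization $(B/I)_\p$ is the field $L_\p$. The localization $S=(C/I)_\p$ is a reduced ring containing $L_\p$. It is generated over $L_\p$ by the image of $y$, which is a root of a polynomial that splits over $L_\p$. Hence $S$ is a finite product of copies of $L_\p$. In particular, it is spanned over $L_\p$ by idempotents.

Write an idempotent of $S$ as $h/s$ with $h\in C$ and $s\in B\setminus\p$. Then $t(h^2-sh)\in I$ for some $t\in B\setminus\p$. Replacing $h$ and $s$ by $th$ and $ts$, we may assume that
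\[
b=h^2-sh\in I\subset B .
\]
So $h$ is a root of $Y^2-sY-b$. By assumption $h\in B$, and the idempotent lies in $L_\p$.

We conclude that $(C/I)_\p=(B/I)_\p$, that is, $(C/B)_\p=0$. Since the module $C$ is finitely generated, some $s\in B\setminus\p$ satisfies $sC\subset B$. Then $s\in I\subset\p$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $w_1,\dots,w_m$, and $w$ be the weights of $a_1,\dots,a_m$, and $Y$. For a non-zero series in $\OO$ let $v$ be the least weight of its monomials. This gives a valuation on $K_0=\Frac\OO$, which we extend to $\Omega$.

Let $W\subset\C(a)$ be the field of quotients of homogeneous polynomials of equal weight, and let $\overline W$ be its algebraic closure in $\Omega$. The valuation is trivial on $W$, and hence on $\overline W$. Taking the initial forms of a numerator and a denominator, we see that the residue map is an isomorphism of $W$ onto $\wt K_0$. The residue field of $\Omega$ is algebraic over $\wt K_0$, so the residue map is also an isomorphism of $\overline W$ onto $\wt\Omega$. We identify these two fields. Each element of $\overline W$ is then its own residue.

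If $d\ge2$, let $F$ be the field of all algebraic functions of resolvent degree at most $d-1$. If $d=1$, let $F$ be the field of all algebraic functions solvable by radicals. We have to prove that $y\in F$. Put
\[
L=F\cap\overline W .
\]
This field contains $W$ and is closed under radicals, so it is solvably closed. It also contains the algebraic closure of each of its subfields of transcendence degree at most $d-1$ over $\C$.

Let $u_1,\dots,u_N=y$ be a local formula in $d$ variables, and put $K_j=K_0(u_1,\dots,u_j)$.

\begin{claim*}
For every $j$ we have $\wt K_j\subset L$.
\end{claim*}
\begin{proof}
We have $\wt K_0=W\subset L$. Suppose that $\wt K_{j-1}\subset L$. If $u_j\in K_{j-1}$, there is nothing to prove. Otherwise $u_j$ is algebraic over $E=\Frac Q$, where $Q=\C[[f_1,\dots,f_d]]$ is a subring of $A=\OO[u_1,\dots,u_{j-1}]$. In particular, $E\subset K_{j-1}$.

The valuation is non-negative on $A$, because $A$ is integral over $\OO$. Since the weights are positive, the prime ideal $\{f\in A:v(f)>0\}$ lies over the maximal ideal of $\OO$. It is therefore the maximal ideal of $A$. This ideal contains the maximal ideal of $Q$, which is generated by the elements $f_i-f_i(0)$. So the valuation ring of $E$ dominates $Q$.

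The ring $Q$ is a Noetherian local domain of dimension at most $d$, with residue field $\C$. If $Q=\C$, then $\wt E=\C$. Otherwise $v$ is non-trivial on $E$, and its value group has rational rank at least one. Using (V3), in both cases we get
\[
\trdeg(\wt E/\C)\le d-1 .
\]
Hence $L$ contains the algebraic closure of $\wt E$, and Lemma~\ref{lem:step} shows that $\wt K_j\subset L$.
\end{proof}

It remains to recover $y$ from a residue. Choose $s\in\Omega$ with $s^{w_1}=a_1$. The elements $a_i/s^{w_i}$ lie in $\overline W$, since their $w_1$-th powers lie in $W$. By homogeneity, $y/s^w$ is a root of the monic polynomial $P(a_1/s^{w_1},\dots,a_m/s^{w_m};Y)$, so it lies in $\overline W$ as well. Therefore
\[
z=y^{w_1}/a_1^{w}=(y/s^w)^{w_1}
\]
belongs to $K_N\cap\overline W$. Being its own residue, $z$ lies in $\wt K_N\subset L\subset F$. Then $y^{w_1}=za_1^w\in F$. As $F$ is closed under radicals, $y\in F$. \qed

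\subsection{Special cases}
For the quintic one can say which function of two variables is needed. It is the homogeneous form of Bring's function.

\begin{proposition}\label{pr:bring}
A root of the general quintic can be expressed, without division, through polynomials, radicals, and the entire algebraic function of two variables defined by $Y^5+bY+c=0$.
\end{proposition}
\begin{proof}
Let $B\supset\C[a]$ be the ring of all elements of $\Omega$ that can be so expressed. It contains $1/2$, so it satisfies the assumption of Lemma~\ref{lem:glue}. It suffices to show that all quintics split over each field $L=L_\p$.

The polynomials $Y^r-b$ and $Y^5+bY+c$ keep their shape when $Y$ is rescaled. Clearing denominators as in Lemma~\ref{lem:residue}, we see that they split over $L$ for all $b,c\in L$. In particular, all polynomials of degree at most four split over $L$.

Now we repeat Bring's argument. Suppose that $L$ has an extension of degree five. On the four-dimensional space $\Tr\theta=0$ the quadratic form $\Tr\theta^2$ has a totally isotropic plane, since $L$ is closed under square roots. On this plane the cubic form $\Tr\theta^3$ has a zero $\theta\ne0$. By Newton's identities the characteristic polynomial of $\theta$ has the form $Y^5+bY+c$, so $\theta\in L$. But then $5\theta=\Tr\theta=0$, a contradiction.
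\end{proof}

For functions solvable by radicals no extra variable is needed.

\begin{proposition}\label{pr:radicals}
An entire algebraic function that is solvable by radicals can be expressed through polynomials and radicals without division.
\end{proposition}
\begin{proof}
Let $P\in\C[a][Y]$ be its minimal polynomial, and let $B\supset\C[a]$ be the ring of all elements of $\Omega$ that can be so expressed. As above, each field $L_\p$ is closed under radicals, hence solvably closed. By (V4) there is a valuation on $\C(a)$, with residue field inside $L_\p$, whose residue map extends $\C[a]\to L_\p$. Extend it to the splitting field of $P$. By (V1) the extension of residue fields is Galois with solvable group, so it embeds in $L_\p$. Thus $P$ splits over $L_\p$, and Lemma~\ref{lem:glue} applies.
\end{proof}

Together with Theorems~\ref{thm:upper} and~\ref{thm:lower}, this covers every weighted homogeneous entire function $y$. The least number of variables in a division-free formula is $1$ if $y$ is solvable by radicals, and $\RD(y)+1$ otherwise.

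\subsection{The problem of Arnold and Shimura}
V.~I.~Arnold and G.~Shimura~\cite{ArnoldShimura} asked whether all algebraic functions can be reduced to functions of a given number of variables. This question and its division-free version turn out to be equivalent.

\begin{proposition}\label{pr:AS}
For every $d\ge1$ the following two statements are equivalent.\\
(i) Every algebraic function, of any number of variables, has resolvent degree at most $d$.\\
(ii) Every entire algebraic function, of any number of variables, has a division-free formula in $d+1$ variables.
\end{proposition}
\begin{proof}
Theorem~\ref{thm:upper} shows that (i) implies (ii). Assume (ii), and let $y$ be an algebraic function of $a_1,\dots,a_m$. After multiplication by a non-zero polynomial, $y$ is a root of a monic $h\in\C[a][Y]$. Form $H(X_0,\dots,X_m;Y)$ from $h$ as in~\eqref{eq:homog}. It is homogeneous when each $X_i$ has weight $1$ and $Y$ has weight $e$. By (ii) and Theorem~\ref{thm:lower}, all its roots have resolvent degree at most $d$. Apply Lemma~\ref{lem:spec} to $H$, to the field of algebraic functions of $a$ of resolvent degree at most $d$, and to the point $(1,a_1,\dots,a_m)$. We find that $h$ splits over this field.
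\end{proof}

In particular, an entire algebraic function that cannot be built from entire functions of two variables exists if and only if some algebraic function has resolvent degree greater than one.

\begin{remark}
(i) Since $\RD(6)\le2$, Theorem~\ref{thm:main} shows that Hilbert's conjecture $\RD(6)=2$ holds if and only if the general sextic has no division-free formula in two variables.

(ii) Hilbert's own equation $Y^7+a_1Y^3+a_2Y^2+a_3Y+1=0$ is not weighted homogeneous, so Theorem~\ref{thm:lower} does not apply to it. By Lemma~\ref{lem:spec} its root has resolvent degree at most $\RD(7)$. Hence, by Theorem~\ref{thm:upper}, a proof that this root is not a superposition of \emph{entire} algebraic functions of two variables would already give $\RD(7)\ge2$.
\end{remark}

\section{Further discussion of formulas}\label{sect:further}
Let us compare Definition~\ref{def:local} with the analytic setting of~\cite{Khovanskii}. An \emph{entire algebroid function} of $d$ variables is a root of a monic polynomial whose coefficients are holomorphic on $\C^d$.

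\begin{proposition}
The least number of variables in Theorem~\ref{thm:main} does not change if polynomials are replaced by holomorphic entire functions of any number of variables, and entire algebraic functions by entire algebroid functions.
\end{proposition}
\begin{proof}
Take such a superposition, with terms $u_1,\dots,u_N$ and with algebroid functions of $d$ variables, one of whose branches satisfies~\eqref{eq:general}. The equations for its terms define an analytic subset of $\C^n\times\C^N$, finite over $\C^n$. The chosen branch lies on an irreducible component $Z$ of dimension $n$, and $u_N$ satisfies~\eqref{eq:general} on all of $Z$. The projection $Z\to\C^n$ is finite, hence surjective.

Choose a point of $Z$ over the origin. Its completed local ring is finite over $\OO$ and has dimension $n$. Let $A$ be an $n$-dimensional quotient of this ring by a minimal prime ideal. Then $\OO\to A$ is injective, so $A$ embeds in $\OO^+$ over $\OO$. The images of $u_1,\dots,u_N$ form a local formula in $d$ variables for a root of~\eqref{eq:general}. Theorem~\ref{thm:lower} gives $d\ge\RD(n)+1$. The opposite bound is given by Theorem~\ref{thm:main}.
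\end{proof}

\begin{remark}
(i) A division-free formula over $\Z$ for a root $y$ of~\eqref{eq:general} has no exceptional cases. A monic polynomial of degree $n$ over an algebraically closed field $k$, together with any one of its roots, defines a homomorphism $\Z[a,y]\to k$. It extends to the integral extension $\Z[a,u_1,\dots,u_N]$. So one formula yields, for suitable choices of branches, every root of every such polynomial in every characteristic.

(ii) Our proof of Lemma~\ref{lem:glue} gives no bound on the length of the formula. It would be interesting to write down a short formula for Proposition~\ref{pr:bring}.

(iii) For an entire function $y$ that is not weighted homogeneous, Theorem~\ref{thm:upper} leaves two possibilities, $\RD(y)$ and $\RD(y)+1$. We do not know which of them occurs for the root of $Y^5+a_1Y^2+a_2Y+1$.
\end{remark}

\end{document}
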